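\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sing}{\mathfrak{S}}
\DeclareMathOperator{\ord}{ord}

\title[Poisson laws in Romanoff's problem]{Poisson laws for sums of a prime and a term of a geometric progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Romanoff proved that a positive proportion of the integers are a prime plus a power of a given integer, and Kalm\'ar and Erd\H{o}s asked about real bases. Whether these sets have a density has remained open. Assuming the Riemann Hypothesis, we show that for almost every $c>1$ the integers $p+\lfloor c^k\rfloor$ have density $1-e^{-1/\log c}$. Unconditionally, for almost every geometric progression $\xi c^k$, we prove a Poisson law for the number of representations $n=p+\lfloor \xi c^k\rfloor$ with second summand at least $n^{8/33}$. For integer bases, we deduce the existence of the density from a uniform Hardy--Littlewood conjecture.
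\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the proportion of integers that are a prime plus a term of a geometric progression, and the number of such representations.

Romanoff \cite{Rom} showed that for every integer $g\geq 2$ the numbers $p+g^k$ have positive lower density. For $g=2$, van der Corput \cite{vdC} and Erd\H{o}s \cite{Er50} showed that they also miss a positive proportion of the odd integers. In that case the lower density exceeds $0.107$ \cite{ESP} and the upper density is below $0.491$ \cite{HR}. It is not known that the density exists. A probabilistic model of Bombieri predicts that it does, with a value close to $0.44$ \cite{Rmn,DDDR}. Erd\H{o}s \cite{Er61} recorded Kalm\'ar's question of whether the numbers $p+\lfloor c^k\rfloor$ have positive density for real $c>1$, and Ding \cite{Ding} proved that their lower density is positive for almost every $c$.

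These lower bounds come from a second moment and an upper bound sieve, a method that cannot identify the density. A typical integer has a bounded number of representations, so one needs asymptotics for all the moments. The same is true of primes in intervals of length $\log x$, where Gallagher \cite{Gal} derived a Poisson law from the Hardy--Littlewood conjecture by averaging the singular series. We show that for almost all geometric progressions the moments can be evaluated without that conjecture.

For $\xi>0$ and $c>1$, write
$$a_k=\lfloor \xi c^k\rfloor,\qquad \mathcal R(\xi,c)=\{p+a_k : p \text{ prime},\ k\geq 1\},$$
and for $0\leq\theta<1$ let
$$r_\theta(n)=\#\{k\geq 1 : a_k\geq n^\theta,\ n-a_k \text{ is prime}\}.$$
We say that $r_\theta$ has a \emph{Poisson law with mean $\mu$} if, for every $m\geq0$, the set $\{n: r_\theta(n)=m\}$ has natural density $e^{-\mu}\mu^m/m!$. Our first result is unconditional.

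\begin{theorem}\label{thm-unc}
Let $8/33\leq\theta<1$. For Lebesgue almost every $(\xi,c)$, the function $r_\theta$ has a Poisson law with mean $(1-\theta)/\log c$. In particular, for almost every $(\xi,c)$ the lower density of $\mathcal R(\xi,c)$ is at least
$$1-\exp\Big(-\frac{25}{33\log c}\Big).$$
\end{theorem}

This bound exceeds $0.66$ when $c\leq2$, and tends to $1$ as $c\to1$. Under the Riemann Hypothesis we can include the small terms of the progression, and we can also fix $\xi$. The choice $\xi=1$ then gives the exact density in the problem of Kalm\'ar and Erd\H{o}s for almost every base.

\begin{theorem}\label{thm-RH}
Assume the Riemann Hypothesis, and fix $\xi>0$. For almost every $c>1$, the function $r_0$ has a Poisson law with mean $1/\log c$, and $\mathcal R(\xi,c)$ has natural density $1-e^{-1/\log c}$.
\end{theorem}

Integer bases behave differently, because their powers are not equidistributed in residue classes. For integers $h_1,\dots,h_j$ occupying $\nu_p$ classes modulo $p$, let
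$$\Sing(h_1,\dots,h_j)=\prod_p\Big(1-\frac{\nu_p}{p}\Big)\Big(1-\frac1p\Big)^{-j}.$$

\begin{conjecture}[Hardy--Littlewood]\label{HL}
Fix $j\geq1$ and $\varepsilon>0$. Uniformly for distinct integers $0\leq h_1,\dots,h_j\leq X^{1-\varepsilon}$,
$$\sum_{X<n\leq 2X}\Lambda(n-h_1)\cdots\Lambda(n-h_j)=\big(\Sing(h_1,\dots,h_j)+o(1)\big)X.$$
\end{conjecture}

Choose a class $x_p$ modulo each prime $p$, uniformly and independently, and put
$$W_y=\prod_{p\leq y}\Big(1-\frac1p\Big)^{-1}\lim_{N\to\infty}\frac1N\#\{k\leq N: g^k\not\equiv x_p \ (\mathrm{mod}\ p)\text{ for all }p\leq y\}.$$
This is a nonnegative martingale in $y$, so it converges almost surely to a limit $W$.

\begin{theorem}\label{thm-HL}
Assume Conjecture~\ref{HL}. Let $\xi=1$, let $c=g\geq2$ be an integer, and put $\lambda=1/\log g$. For every $m\geq 0$, the set $\{n:r_0(n)=m\}$ has natural density $\E\, e^{-\lambda W}(\lambda W)^m/m!$. In particular, the numbers $p+g^k$ have natural density $1-\E\, e^{-\lambda W}$.
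\end{theorem}

Our results on the existence of the density of $\mathcal R(\xi,c)$ are therefore conditional. The unconditional Theorem~\ref{thm-unc} leaves out the terms below $n^{8/33}$, and it needs both parameters to be generic.

As in \cite{Gal}, we use the method of moments. For Theorems~\ref{thm-unc} and~\ref{thm-RH}, we remove the factors $\Lambda(n-a_k)$ from a moment one at a time, starting with the largest $k$. Lacunarity lets us replace this factor by a short average, which is close to $1$ on the Riemann Hypothesis. Without that hypothesis, we lengthen the average by means of a multilinear smoothing inequality. We prove this inequality by the degree lowering method of Peluse \cite{Pel} and Peluse and Prendiville \cite{PP}. Krause, Mirek, Peluse and Wright \cite{KMPW} obtained such inequalities over $\R$ for fixed polynomials, and Grimmelt and Ter\"av\"ainen \cite{GT} treat linear patterns with random coefficients. Our polynomials $c^k$ have degrees as large as $\log n$, and the linear parameter $\xi$ is what keeps the losses polynomial in the degree.

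Section~\ref{sec-red} reduces Theorems~\ref{thm-unc} and~\ref{thm-RH} to one correlation estimate. We prove Theorem~\ref{thm-RH} in Section~\ref{sec-RH}, the smoothing inequality in Section~\ref{sec-smooth}, and Theorem~\ref{thm-unc} in Section~\ref{sec-unc}. In Section~\ref{sec-HL} we average the singular series over powers of $g$ and deduce Theorem~\ref{thm-HL}.

\section{Reduction to correlations of primes}\label{sec-red}

Fix $\theta$, a small $\varepsilon>0$, and numbers $\xi_0>0$ and $1<c_0<c_1$. Implied constants may depend on these, and on the fixed quantities $j,\ell,A$ below. Let $X$ be a large integer, $L=\log X$ and $K=\lceil L/\log c_0\rceil$. For $c_*\in[c_0,c_1]$, put
$$I=[c_*,c_*(1+1/K)],\qquad \B=[\xi_0,2\xi_0]\times I,\qquad
\K=\{k: X^{\theta+\varepsilon}\leq c_*^k\leq X^{1-\varepsilon}\}.$$
Then $\K\subseteq[1,K]$. For $(\xi,c)\in\B$ and $k\in\K$ we have $a_k\asymp c_*^k$ and $a_{k+1}-a_k\gg X^\varepsilon$. Moreover,
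$$|\K|=\mu L+O(1),\qquad\text{where } \mu=(1-\theta-2\varepsilon)/\log c.$$

Given $j\geq1$ and $k_1<\dots<k_{j-1}$ in $\K$, we write
$$Y_k(f)=\frac1X\sum_{X<n\leq2X}f(n-a_k)\prod_{i<j}\Lambda(n-a_{k_i}).$$
This is a function of $(\xi,c)$. When $j=1$ we set $k_0=0$.

\begin{proposition}\label{prop-main}
Let $A>0$, let $k_1<\dots<k_{j-1}$ lie in $\K$, and let $w_k\in[0,1]$ be constants. Consider the estimate
\begin{equation}\label{eq-main}
\sum_{k\in\K,\ k>k_{j-1}}w_kY_k(\Lambda-1)\ll L^{19/20}.
\end{equation}
\begin{enumerate}
\item[(i)] If $\theta\geq8/33$, then \eqref{eq-main} holds on $\B$ outside a set of relative measure $O(L^{-A})$.
\item[(ii)] On the Riemann Hypothesis, for each $\xi\in[\xi_0,2\xi_0]$, it holds for $c\in I$ outside a set of relative measure $O(L^{-A})$.
\end{enumerate}
\end{proposition}

\begin{proof}[Deduction of Theorems~\ref{thm-unc} and~\ref{thm-RH}]
Let $r^*(n)$ count the $k\in\K$ for which $n-a_k$ is prime. On $(X,2X]$ we have $r^*\leq r_\theta$. Only $O(\varepsilon L)$ exponents can contribute to the difference, each for $O(X/L)$ values of $n$. Hence
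\begin{equation}\label{eq-trunc}
\#\{X<n\leq2X: r^*(n)\neq r_\theta(n)\}\ll\varepsilon X.
\end{equation}

Fix $\ell\geq1$, and apply the identity $\prod_{i\leq \ell}z_i-1=\sum_{j\leq\ell}(z_j-1)\prod_{i<j}z_i$ with $z_i=\Lambda(n-a_{k_i})$. Sum over $k_1<\dots<k_\ell$ in $\K$. In the $j$th term, the number of choices of $k_{j+1},\dots,k_\ell$ is $K^{\ell-j}w_{k_j}$, where $w_{k_j}\in[0,1]$ depends only on $k_j$. We apply \eqref{eq-main} to each of the $O(L^{j-1})$ choices of $k_1,\dots,k_{j-1}$, with a larger value of $A$. Outside a set of parameters of relative measure $O(L^{-3})$, this gives
$$\sum_{k_1<\dots<k_\ell}\frac1X\sum_{X<n\leq 2X}\prod_{i\leq\ell}\Lambda(n-a_{k_i})=\binom{|\K|}{\ell}+O(L^{\ell-1/20}).$$
Proper prime powers contribute $o(1)$, and $\log(n-a_k)=L+O(1)$. Therefore
\begin{equation}\label{eq-moments}
\frac1X\sum_{X<n\leq2X}\binom{r^*(n)}{\ell}=\frac{\mu^\ell}{\ell!}+o(1).
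\end{equation}

Now take $X=X_\nu=\lfloor e^{\sqrt\nu}\rfloor$, and for each $\nu$ cover $[c_0,c_1]$ by consecutive intervals $I$. The exceptional sets have measure $O(\nu^{-3/2})$. By the Borel--Cantelli lemma, almost every parameter satisfies \eqref{eq-moments} for all $\ell$ as $\nu\to\infty$. For such a parameter, the distribution of $r^*$ on $(X_\nu,2X_\nu]$ tends to the Poisson distribution with mean $\mu$.

Letting $\varepsilon\to0$ along a sequence and using \eqref{eq-trunc}, we get the claimed limit for $r_\theta$ on these intervals. Since $X_{\nu+1}/X_\nu\to1$, the same limit holds on $(X,2X]$ as $X\to\infty$ through all real values. Dyadic summation then gives natural densities. Countably many choices of $\xi_0,c_0,c_1$ cover all the parameters. Finally, $\mathcal R(\xi,c)$ and $\{n:r_0(n)\geq1\}$ differ at most by a set of primes.
\end{proof}

\section{Proof of Theorem~\ref{thm-RH}}\label{sec-RH}

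Let $R=\lfloor\exp\sqrt L\rfloor$, and put
$$\Lambda_R(n)=\frac1R\sum_{r=1}^R\Lambda(n+r),\qquad E=\Lambda_R-1.$$
We split $\Lambda-1=(\Lambda-\Lambda_R)+E$. The first part needs no hypothesis.

\begin{lemma}\label{lem-lac}
For each $\xi\in[\xi_0,2\xi_0]$, the estimate \eqref{eq-main} with $\Lambda-\Lambda_R$ in place of $\Lambda-1$ holds for $c\in I$ outside a set of relative measure $O(L^{-A})$.
\end{lemma}

\begin{proof}
For distinct integers $|h_i|\leq X/2$ and $\Delta=\prod_{i<i'}|h_i-h_{i'}|$, the upper bound sieve \cite[Chapter~2]{HalR} gives
$$\frac1X\sum_{X<n\leq2X}\prod_{i\leq j}\Lambda(n-h_i)\ll(\Delta/\varphi(\Delta))^j\ll(\log L)^j.$$
The $a_k$ with $k\in\K$ are more than $R$ apart. So there is $B\asymp(\log L)^j$ such that the functions $Z_k=w_kY_k(\Lambda-\Lambda_R)/B$ satisfy $|Z_k|\leq1$ on $I$.

Let $q=\lceil L^{2/3}\rceil$. The terms with $k\leq k_{j-1}+q$ contribute $O(qB)$, and we discard them. Let $S$ be the set of remaining $k$ in one class modulo $q$, so that $|S|\ll L^{1/3}$. We claim that, for every nonempty $T\subseteq S$,
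\begin{equation}\label{eq-mult}
\frac1{|I|}\int_I\prod_{k\in T}Z_k\,dc\ll RL^{j+1}c_0^{-q}.
\end{equation}

Let $l=\max T$. We can cut $I$ into $O(c_*^{l-q})$ intervals on which all the $a_k$ with $k\in\K$ and $k\leq l-q$ are constant. On such an interval $I'$, the integrand depends on $c$ only through $a_l$. The sum of $\Lambda-\Lambda_R$ over any interval in $[1,2X]$ is $O(RL)$, by telescoping. Substitute $t=\xi c^l$, for which $dc/dt$ is positive, decreasing and $O(c_*^{-l})$. The second mean value theorem gives
$$\int_{I'}(\Lambda-\Lambda_R)(n-a_l)\,dc\ll RLc_*^{-l}.$$
The other factors are $O(L^{j-1})$ in total, and $|I|\asymp1/L$. Summing over $I'$ proves \eqref{eq-mult}.

We now follow Azuma's argument for multiplicative systems \cite{Az}. By convexity, $e^{tz}\leq\cosh t+z\sinh t$ for $|z|\leq1$. Expanding the product and using \eqref{eq-mult}, we get
$$\frac1{|I|}\int_I\exp\Big(t\sum_{k\in S}Z_k\Big)dc\leq(\cosh t)^{|S|}\big(1+O(2^{|S|}RL^{j+1}c_0^{-q})\big)\ll e^{t^2|S|/2}.$$
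For $t=\pm L^{-1/6}$ this is $O(1)$. Hence $|\sum_{k\in S}Z_k|\leq L^{1/4}$ outside a set of relative measure $O(\exp(-L^{1/12}))$. Summing over the $q$ classes gives the bound $O(qBL^{1/4})=O(L^{19/20})$.
\end{proof}

On the Riemann Hypothesis, Selberg's variance estimate (see \cite{SV}) states that
$$\int_{N}^{2N}|\psi(y+h)-\psi(y)-h|^2\,dy\ll hN\log^2N\qquad(1\leq h\leq N).$$
It follows that $\sum_{X/2<n\leq2X}E(n)^2\ll XL^2/R$. By the Cauchy--Schwarz inequality, $Y_k(E)\ll L^jR^{-1/2}$ for all parameters. Together with Lemma~\ref{lem-lac}, this proves Proposition~\ref{prop-main}(ii), and hence Theorem~\ref{thm-RH}.

\section{A smoothing inequality}\label{sec-smooth}

Let $1\leq k_1<\dots<k_j\leq K$, and put
$$\gamma_0=0,\qquad\gamma_i=\xi c^{k_i},\qquad A_i=c_*^{k_i}\qquad(1\leq i\leq j).$$
Thus $\gamma_i\asymp A_i$ on $\B$. In this section and the next, $\E$ is the average over $(\xi,c)\in\B$. We write $e(x)=e^{2\pi ix}$ and $\widehat F(\alpha)=\int F(y)e(\alpha y)\,dy$. All functions are measurable, and $1$-bounded means bounded by $1$ in modulus.

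\begin{proposition}\label{prop-smooth}
There is $\sigma=\sigma(j)>0$ with the following property. Let $f_0,\dots,f_j:\R\to\mathbb C$ be $1$-bounded, with $f_0$ supported in an interval of length $N\geq A_j$. Then, for all real $h$,
$$\E\int\big(f_j(x-\gamma_j+h)-f_j(x-\gamma_j)\big)\prod_{i=0}^{j-1}f_i(x-\gamma_i)\,dx\ll NK\Big(\frac{|h|}{A_j}\Big)^{\sigma}.$$
\end{proposition}

\subsection{Uniformity norms}
Put $\Delta_uF(y)=F(y)\overline{F(y+u)}$ for $u\in\R$, and $\Delta_u=\Delta_{u_1}\cdots\Delta_{u_s}$ for $u\in\R^s$. The Gowers norms are given by $\|F\|_{U^s}^{2^s}=\int_{\R^s}\int_\R\Delta_uF(y)\,dy\,du$.

We use two standard forms of the Cauchy--Schwarz inequality. Let $Q\subset\R^s$ be a box with sides $O(1)$, and let $b_1,\dots,b_s$ be $1$-bounded functions on $Q$ with $b_i$ independent of $t_i$. For bounded $G$,
\begin{equation}\label{eq-box}
\Big|\int_QG\prod_ib_i\,dt\Big|^{2^s}\ll\int_Q\int_Q\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}G(t^\omega)\,dt^0\,dt^1,
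\end{equation}
where $t^\omega=(t_1^{\omega_1},\dots,t_s^{\omega_s})$ and $\mathcal C$ is complex conjugation. If $s\geq2$ and $F$ is supported in an interval of length $O(1)$, then also
\begin{equation}\label{eq-gcs}
\int_QF(y+t_1+\dots+t_s)\prod_ib_i\,dt\ll\|F\|_{U^s}.
\end{equation}
For \eqref{eq-gcs}, one absorbs the indicator of $Q$ into the $b_i$ and applies the box inequality on a circle of sufficiently large bounded length.

\subsection{An induction on the number of functions}
Given $0<\delta\leq1$, we write $U\gtrsim V$ or $V\lesssim U$ when $U\gg(\delta/K)^CV$, with $C$ depending only on $j$. For $0\leq m<j$, consider the following statement.

\medskip\noindent
$(\mathrm P_m)$ \emph{Let $f_0,\dots,f_m$ be $1$-bounded, with $f_0$ supported in an interval of length $N>0$, where $N\geq A_m$ if $m\geq1$. If $\alpha_{m+1},\dots,\alpha_j$ are real and
$$\Big|\E\, e\Big(\sum_{l>m}\alpha_l\gamma_l\Big)\int\prod_{i=0}^mf_i(x-\gamma_i)\,dx\Big|\geq\delta N,$$
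then $|\alpha_l|A_l\lesssim1$ for all $l>m$.}

\begin{lemma}\label{lem-base}
The statement $(\mathrm P_0)$ holds.
\end{lemma}

\begin{proof}
Let $P(c)=\sum_l\alpha_lc^{k_l}$, so that $|\E\,e(\xi P(c))|\geq\delta$. The average over $\xi$ is $O(1/|P(c)|)$. Hence $P(c)\ll1/\delta$ on a subset of $I$ of relative measure at least $\delta/2$. In this subset choose points $c_*z_1<\dots<c_*z_j$ with $z_{a+1}-z_a\gg\delta/K$.

The matrix $(z_a^{k_l})$ has entries in $[1,3]$. Its determinant is $\prod_{a<a'}(z_{a'}-z_a)$ times a Schur polynomial in the $z_a$. A Schur polynomial is nonzero and has nonnegative integer coefficients, so its value here is at least $1$. The determinant is therefore $\gtrsim1$. Since $\sum_l\alpha_lA_lz_a^{k_l}\ll1/\delta$ for each $a$, Cramer's rule gives $|\alpha_l|A_l\lesssim1$.
\end{proof}

For $1\leq m\leq j$, define the dual function
$$D(y)=\E\, e\Big(\sum_{l>m}\alpha_l\gamma_l\Big)\prod_{i=0}^{m-1}f_i(y+\gamma_m-\gamma_i).$$
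Then $\|D\|_1\leq\|f_0\|_1$, and for any bounded $f_m$,
\begin{equation}\label{eq-dual}
\int Df_m=\E\, e\Big(\sum_{l>m}\alpha_l\gamma_l\Big)\int\prod_{i=0}^mf_i(x-\gamma_i)\,dx.
\end{equation}
In particular, $\widehat D(\alpha)$ is the expression in $(\mathrm P_{m-1})$, with $\alpha_m=-\alpha$ and with $f_0(x)e(\alpha x)$ in place of $f_0(x)$.

\begin{lemma}\label{lem-step}
Let $1\leq m\leq j$ and assume $(\mathrm P_{m-1})$. Let $f_0,\dots,f_{m-1}$ be $1$-bounded, with $f_0$ supported in an interval of length $A_m$. Let $F$ be either $D$ or $\frac12(D(\cdot-h)-D)$, where $|h|\leq A_m$. If $\|F\|_1\geq\delta A_m$, then $|\widehat F(\alpha)|\gtrsim A_m$ for some $\alpha$.
\end{lemma}

\begin{proof}
We measure lengths in units of $A_m$, and frequencies in units of $1/A_m$. Then $F$ is $1$-bounded and supported in an interval of length $O(1)$. Also $\gamma_i=\xi s_i$, where $s_0=0$ and $s_i=c^{k_i}/A_m$. For $i<m$ we have $s_i\ll1$ and $s_m-s_i\asymp1$.

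\emph{Step 1: a large Gowers norm.} We have $\int|F|^2\gg\delta^2$. So $|\int Df_m|\gg\delta^2$ for some translate $f_m$ of $\overline F$. By \eqref{eq-dual}, there is a value of $c$ for which
$$\Big|\iint w(\xi)\prod_{i=0}^mf_i(x-\xi s_i)\,dx\,d\xi\Big|\gg\delta^2,$$
where $w$ is $1$-bounded and supported in $[\xi_0,2\xi_0]$. Substitute
$$\xi\mapsto\xi+\sum_{i=0}^{m-1}\frac{t_i}{s_i-s_m},\qquad x\mapsto x+t_m+\sum_{i=0}^{m-1}\frac{s_it_i}{s_i-s_m},$$
and average over $t\in[0,1]^{m+1}$. The argument of $f_m$ increases by $t_0+\dots+t_m$. For $i<m$ the argument of $f_i$ does not involve $t_i$, and that of $w$ does not involve $t_m$. Only a set of $(x,\xi)$ of measure $O(1)$ contributes. Thus \eqref{eq-gcs} gives $\|F\|_{U^{m+1}}\gg\delta^2$.

\emph{Step 2: a consequence of $(\mathrm P_{m-1})$.} The definition of $D$ writes $F$ as an average $\E_\tau F_\tau$ of $1$-bounded functions. Here $\tau=(\xi,c)$ if $F=D$. In the other case, $\tau$ also records which of the two signed terms is taken. We claim that, for $r\geq1$ and $u\in\R^r$,
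\begin{equation}\label{eq-low}
\Big|\int\E_\tau\Delta_uF_\tau(y)e(\alpha y)\,dy\Big|\gtrsim1\quad\Longrightarrow\quad|\alpha|\lesssim1.
\end{equation}
Indeed, $\Delta_u$ removes unimodular factors that do not depend on $y$, and it replaces each $f_i$ by $\Delta_uf_i$. The integral is therefore at most
$$\Big|\E\,e(-\alpha\gamma_m)\int e(\alpha x)\prod_{i=0}^{m-1}\Delta_uf_i(x-\gamma_i)\,dx\Big|$$
in modulus, and $(\mathrm P_{m-1})$ applies.

\emph{Step 3: lowering the degree.} Let $1\leq r\leq m-1$, and suppose that $\|F\|_{U^{r+2}}\gtrsim1$. We show that $\|F\|_{U^{r+1}}\gtrsim1$. We have
$$\|F\|_{U^{r+2}}^{2^{r+2}}=\int_{\R^r}\|\widehat{\Delta_uF}\|_4^4\,du\ll\int_{\R^r}\|\widehat{\Delta_uF}\|_\infty^2\,du,$$
and only $u$ in a box with sides $O(1)$ contribute. So there are a set $\mathcal U$ of measure $\gtrsim1$ and a measurable function $\phi$, zero outside $\mathcal U$, such that
\begin{equation}\label{eq-phi}
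|\widehat{\Delta_uF}(\phi(u))|\geq\rho\quad(u\in\mathcal U),\qquad\text{where }\rho\gtrsim1.
\end{equation}
For a suitable unimodular function $\beta$, it follows that
$$\int\int_{\mathcal U}\beta(u)e(\phi(u)y)\Delta_uF(y)\,du\,dy\gtrsim1.$$

In $\Delta_uF(y)$, expand the factor evaluated at $y+u_1+\dots+u_r$ as an average over $\tau$. Every other factor is independent of some $u_i$. For fixed $y$ and $\tau$, apply \eqref{eq-box} to
$$G(u)=\mathbf 1_{\mathcal U}(u)\beta(u)e(\phi(u)y)\,\mathcal C^rF_\tau(y+u_1+\dots+u_r).$$
Use H\"older's inequality in $(y,\tau)$, and extend the $y$-integral to $\R$ by positivity. With $\Phi=\sum_\omega(-1)^{|\omega|}\phi(u^\omega)$, we obtain
$$\iint\prod_\omega\mathbf 1_{\mathcal U}(u^\omega)\,\Big|\int\E_\tau\Delta_{u^1-u^0}F_\tau(y)\,e\big((-1)^r\Phi y\big)\,dy\Big|\,du^0\,du^1\gtrsim1.$$
By \eqref{eq-low}, $|\Phi|\lesssim1$ for a set of pairs $(u^0,u^1)\in\mathcal U^2$ of measure $\gtrsim1$.

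Fix a suitable $u^1$ and write $u=u^0$. For $\omega\neq0$, the term $\phi(u^\omega)$ is independent of some coordinate of $u$. So there are functions $\phi_i$, with $\phi_i$ independent of $u_i$, such that $|\phi-\sum_i\phi_i|\lesssim1$ on a subset of $\mathcal U$ of measure $\gtrsim1$. By the pigeonhole principle, on a further subset of measure $\gtrsim1$ this difference is within a small multiple of $\rho$ of a constant. We absorb the constant into $\phi_1$. Since $|\widehat{\Delta_uF}|$ is $O(1)$-Lipschitz, \eqref{eq-phi} gives
$$1\lesssim\int\Big|\widehat{\Delta_uF}\Big(\sum_i\phi_i(u)\Big)\Big|^2du=\iiint\Delta_v\Delta_uF(y)\prod_ie(-v\phi_i(u))\,du\,dv\,dy.$$
For fixed $y$, apart from the factor evaluated at $y+u_1+\dots+u_r+v$, each factor is independent of one of the $r+1$ variables $u_1,\dots,u_r,v$. By \eqref{eq-gcs}, $\|F\|_{U^{r+1}}\gtrsim1$.

Starting from Step 1 and iterating Step 3, we reach $\|F\|_{U^2}\gtrsim1$. The lemma follows, since $\|F\|_{U^2}^4=\|\widehat F\|_4^4\ll\|\widehat F\|_\infty^2$.
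\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-smooth}]
We first prove $(\mathrm P_m)$ for all $m<j$, by induction from Lemma~\ref{lem-base}. Cutting the support of $f_0$ into intervals of length $A_m$ and halving $\delta$, we may assume that $N=A_m$. By \eqref{eq-dual}, $\|D\|_1\geq\delta A_m$. Lemma~\ref{lem-step} gives $|\widehat D(\alpha)|\gtrsim A_m$ for some $\alpha$. Then $(\mathrm P_{m-1})$ gives $|\alpha_l|A_l\lesssim1$ for all $l>m$.

For the proposition, we may likewise assume that $N=A_j$, and the bound is trivial unless $|h|\leq A_j$. Take $m=j$ and $F=\frac12(D(\cdot-h)-D)$. The expression to be bounded is $2\int Ff_j$. Write $\|F\|_1=\delta A_j$, where we may assume $0<\delta\leq1$. Lemma~\ref{lem-step} gives an $\alpha$ with
$$|\widehat D(\alpha)|\,|e(\alpha h)-1|\gtrsim A_j.$$
As $|\widehat D|\leq A_j$, we have both $|\alpha h|\gtrsim1$ and $|\widehat D(\alpha)|\gtrsim A_j$. By $(\mathrm P_{j-1})$, the second bound gives $|\alpha|A_j\lesssim1$. Hence $|h|/A_j\gg(\delta/K)^C$, which is the claim with $\sigma=1/C$.
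\end{proof}

\section{Proof of Theorem~\ref{thm-unc}}\label{sec-unc}

Let $\theta\geq8/33$ and $H=\lfloor X^{8/33+\varepsilon/2}\rfloor$. Throughout this section $A$ is arbitrarily large. Write $\Sing(h)=\Sing(0,h)$ for $h\neq0$, and $\Sing(0)=0$.

Our arithmetic input is a theorem of Matom\"aki, Radziwi\l\l\ and Tao \cite[Theorem~1.3]{MRT}. If $\eta>0$ is fixed and $X^{8/33+\eta}\leq H'\leq X^{1-\eta}$, then
\begin{equation}\label{eq-MRT}
\frac1X\sum_{X<n\leq2X}\Lambda(n)\Lambda(n+h)=\Sing(h)+O(L^{-A})
\end{equation}
for all but $O(H'L^{-A})$ integers $|h|\leq H'$.

\begin{lemma}\label{lem-pair}
We have
$$\frac1{X^2}\sum_{X<n,n'\leq2X}\Big|\frac1H\sum_{h=1}^HE(n+h)E(n'+h)\Big|\ll L^{-A}.$$
\end{lemma}

\begin{proof}
Let $C(h)=X^{-1}\sum_{X<n\leq2X}E(n)E(n+h)$. By the Cauchy--Schwarz inequality, the square of the left side is
$$\ll\frac1H\sum_{|h|\leq H}C(h)^2+L^{-A}.$$
Since $C(h)\ll L^2$, it suffices to show that $|C(h)|$ has mean $O(L^{-A})$ over $|h|\leq H$. By the prime number theorem,
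$$C(h)=\frac1{R^2}\sum_{r,r'\leq R}\frac1X\sum_{X<n\leq2X}\Lambda(n)\Lambda(n+h+r'-r)-1+O(L^{-A}).$$
By \eqref{eq-MRT} with $H'=2H$, we may replace the inner average by $\Sing(h+r'-r)$, with an error whose modulus has mean $O(L^{-A})$. Finally, we have the classical average $\sum_{1\leq h\leq N}\Sing(h)=N+O(\log 2N)$ (see \cite{FG}). It shows that the mean of $\Sing(h+r'-r)$ over $r'$ is $1+O(L/R)$.
\end{proof}

By Lemma~\ref{lem-lac} and Chebyshev's inequality, Proposition~\ref{prop-main}(i) will follow once we prove that
\begin{equation}\label{eq-goal}
\E\,Y_{k_j}(E)^2\ll L^{-A}\qquad(k_1<\dots<k_j\text{ in }\K).
\end{equation}

Set $\Lambda$ and $E$ equal to zero outside $[1,3X]$, which changes none of the sums involved. We expand the square, with summation variables $n$ and $n+d$. For fixed $d$, let $f_0(n)$ be the indicator of the condition $n,n+d\in(X,2X]$, and let
$$f_i(n)=\Lambda(n)\Lambda(n+d)\quad(1\leq i<j),\qquad f_j(n)=E(n)E(n+d).$$
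These functions are $O(L^2)$, and $\E\,Y_{k_j}(E)^2=X^{-2}\sum_{|d|<X}T_d(0)$, where
$$T_d(h)=\E\sum_nf_0(n)f_j(n-a_{k_j}+h)\prod_{i=1}^{j-1}f_i(n-a_{k_i}).$$

To pass to the real line, let $0<\eta<1/2$ and define
$$\tilde f_i(x)=f_i(\lceil x\rceil)\quad(i\geq1),\qquad\tilde f_0(x)=f_0(\lceil x\rceil)\mathbf 1_{\lceil x\rceil-x\leq\eta}.$$
For $x\in[n-\eta,n]$ we have $\lceil x-\gamma_i\rceil=n-a_{k_i}$, unless the fractional part of $\gamma_i$ is at least $1-\eta$. For each $c$, this happens for a proportion $O(\eta)$ of the $\xi$. Hence, for integer $h$,
$$T_d(h)=\frac1\eta\,\E\int\tilde f_j(x-\gamma_j+h)\prod_{i=0}^{j-1}\tilde f_i(x-\gamma_i)\,dx+O(\eta XL^{2j}).$$

We have $H/A_j\leq X^{-\varepsilon/2}$ and $A_j\leq X$. Proposition~\ref{prop-smooth}, with $N=X$ and $\eta=X^{-\varepsilon\sigma/4}$, gives
$$T_d(0)=\frac1H\sum_{h=1}^HT_d(h)+O(X^{1-\varepsilon\sigma/4}L^{2j+1}).$$
Move the average over $h$ onto $f_j$, bound $f_1,\dots,f_{j-1}$ trivially, and sum over $d$. Since $a_{k_j}\ll X^{1-\varepsilon}$, shifting the ranges of summation by $a_{k_j}$ has negligible effect. We obtain
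$$\E\,Y_{k_j}(E)^2\ll\frac{L^{2j}}{X^2}\sum_{X<n,n'\leq2X}\Big|\frac1H\sum_{h=1}^HE(n+h)E(n'+h)\Big|+L^{-A}.$$
Lemma~\ref{lem-pair} now gives \eqref{eq-goal}, and Theorem~\ref{thm-unc} follows.

\section{Averages of the singular series over powers}\label{sec-HL}

Fix an integer $g\geq2$. In this section implied constants depend only on $g$, unless a subscript indicates otherwise. Let $\ord(d)$ be the order of $g$ modulo $d$. Let $\Sing_y$ be the singular series restricted to the primes $p\leq y$, and put
$$V_y(m)=\prod_{p>y,\ p\mid g^m-1}\Big(1-\frac1p\Big)^{-1}.$$
The first lemma is a variant of Romanoff's estimate for $\sum1/(d\ord(d))$.

\begin{lemma}\label{lem-V}
For $j\geq1$, $y\geq\max(g,e^{8j})$ and $N\geq1$,
$$\frac1N\sum_{m\leq N}\big(V_y(m)^j-1\big)\ll y^{-1/8}.$$
\end{lemma}

\begin{proof}
Write $V_y(m)^j=\sum_{d\mid g^m-1}v(d)$. Here $v\geq0$ is multiplicative, supported on squarefree numbers with all prime factors above $y$, and $v(p)=(1-1/p)^{-j}-1$ for $p>y$. The left side is at most
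$$\sum_{d>1}\frac{v(d)}{\ord(d)}=\int_1^\infty\frac{M(T)-1}{T^2}\,dT,$$
where
$$M(T)=\sum_{\ord(d)\leq T}v(d)\leq\exp\Big(j\sum_{p>y,\ \ord(p)\leq T}\frac1{p-1}\Big).$$
The primes of order at most $T$ divide $\prod_{m\leq T}(g^m-1)$, so there are $O(T^2)$ of them. For $T\leq y^{1/4}$, this gives $M(T)-1\ll jy^{-1/2}\ll y^{-1/4}$. For $T>y^{1/4}$, we split the sum at $p=T^4$ and use Mertens' theorem. The sum is at most $\log(4\log T/\log y)+O(1/\log y)$, so
$$M(T)\ll(4\log T/\log y)^j\leq T^{4j/\log y}\leq T^{1/2}.$$
Integrating these bounds proves the lemma.
\end{proof}

\begin{proposition}\label{prop-avg}
There is $C=C(g)$ such that $\E W^j\leq(Cj)^j$ for all $j\geq1$. If $\K$ runs through intervals of positive integers with $|\K|\to\infty$, then
$$\frac1{|\K|^j}\sum_{\substack{k_1,\dots,k_j\in\K\\ \text{distinct}}}\Sing(g^{k_1},\dots,g^{k_j})\longrightarrow\E W^j.$$
\end{proposition}

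\begin{proof}
The powers of $g$ are eventually periodic modulo $\prod_{p\leq y}p$. Expanding $W_y^j$ therefore shows that, for fixed $y$, the corresponding average of $\Sing_y$ tends to $\E W_y^j$.

Let $y\geq\max(g,e^{8j})$. For $p>y$, the local factor of $\Sing$ is at least $1-O_j(p^{-2})$ and at most $(1-1/p)^{\nu_p-j}$. Also $j-\nu_p$ is at most the number of pairs $i<i'$ with $p\mid g^{|k_i-k_{i'}|}-1$. So for $y\leq z\leq\infty$,
\begin{equation}\label{eq-sandwich}
\big(1-O_j(1/y)\big)\Sing_y\leq\Sing_z\leq\Sing_y\prod_{i<i'}V_y(|k_i-k_{i'}|).
\end{equation}
By Mertens' theorem, $\Sing_y\leq(C_1\log y)^j$ with $C_1$ absolute.

For fixed $i'\geq2$, the product over $i<i'$ in \eqref{eq-sandwich} is at most the mean over $i<i'$ of $V_y(|k_i-k_{i'}|)^j$. We sum over $k_j,k_{j-1},\dots,k_1$ in turn, using Lemma~\ref{lem-V}. This gives
$$\frac1{|\K|^j}\sum_{\text{distinct}}\ \prod_{i<i'}V_y(|k_i-k_{i'}|)\leq\big(1+O(y^{-1/8})\big)^j.$$

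With $y=\max(g,e^{8j})$, we deduce that $\E W_z^j\leq(Cj)^j$ for all finite $z\geq y$. Thus the martingale converges in every $L^j$, and the same bound holds for $W$. For general $y$, the averages of $\Sing$ and $\Sing_y$ differ by $O_j(y^{-1/8}\log^jy)+o(1)$. We conclude by letting $|\K|\to\infty$ and then $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-HL}]
Define $\K$, $\mu$ and $r^*$ as in Section~\ref{sec-red}, with $\theta=0$, $\xi=1$ and $c=c_*=g$. Conjecture~\ref{HL} and Proposition~\ref{prop-avg} give
$$\frac1X\sum_{X<n\leq2X}\binom{r^*(n)}{j}\longrightarrow\frac{\mu^j\,\E W^j}{j!}\qquad(j\geq1).$$
These are the binomial moments of a Poisson variable with random mean $\mu W$. Since $\E W^j\leq(Cj)^j$, that variable has a finite exponential moment, so its moments determine its distribution. The distribution of $r^*$ on $(X,2X]$ therefore converges to it. We now use \eqref{eq-trunc}, let $\varepsilon\to0$ so that $\mu\to\lambda$, and sum over dyadic intervals.
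\end{proof}

\begin{thebibliography}{KMPW24}

\bibitem[Azu67]{Az} K. Azuma, \textit{Weighted sums of certain dependent random variables}. T\^ohoku Math. J. 19 (1967), 357--367.

\bibitem[Cor50]{vdC} J. G. van der Corput, \textit{On de Polignac's conjecture}. Simon Stevin 27 (1950), 99--105.

\bibitem[DDDR20]{DDDR} G. M. Del Corso, I. Del Corso, R. Dvornicich and F. Romani, \textit{On computing the density of integers of the form $2^n+p$}. Math. Comp. 89 (2020), 2365--2386.

\bibitem[Din25]{Ding} Y. Ding, \textit{On a Romanoff type problem of Erd\H{o}s and Kalm\'ar}. Preprint, 2025.

\bibitem[ES18]{ESP} C. Elsholtz and J.-C. Schlage-Puchta, \textit{On Romanov's constant}. Math. Z. 288 (2018), 713--724.

\bibitem[Erd50]{Er50} P. Erd\H{o}s, \textit{On integers of the form $2^k+p$ and some related problems}. Summa Brasil. Math. 2 (1950), 113--123.

\bibitem[Erd61]{Er61} P. Erd\H{o}s, \textit{Some unsolved problems}. Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 6 (1961), 221--254.

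\bibitem[FG95]{FG} J. B. Friedlander and D. A. Goldston, \textit{Some singular series averages and the distribution of Goldbach numbers in short intervals}. Illinois J. Math. 39 (1995), 158--180.

\bibitem[Gal76]{Gal} P. X. Gallagher, \textit{On the distribution of primes in short intervals}. Mathematika 23 (1976), 4--9.

\bibitem[GT26]{GT} L. Grimmelt and J. Ter\"av\"ainen, \textit{Random linear configurations in dense sets and primes}. arXiv:2607.28091.

\bibitem[HR06]{HR} L. Habsieger and X.-F. Roblot, \textit{On integers of the form $p+2^k$}. Acta Arith. 122 (2006), 45--50.

\bibitem[HR74]{HalR} H. Halberstam and H.-E. Richert, \textit{Sieve methods}. Academic Press, London, 1974.

\bibitem[KMPW24]{KMPW} B. Krause, M. Mirek, S. Peluse and J. Wright, \textit{Polynomial progressions in topological fields}. Forum Math. Sigma 12 (2024), e106.

\bibitem[MRT19]{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \textit{Correlations of the von Mangoldt and higher divisor functions I. Long shift ranges}. Proc. Lond. Math. Soc. 118 (2019), 284--350.

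\bibitem[Pel19]{Pel} S. Peluse, \textit{On the polynomial Szemer\'edi theorem in finite fields}. Duke Math. J. 168 (2019), 749--774.

\bibitem[PP24]{PP} S. Peluse and S. Prendiville, \textit{Quantitative bounds in the nonlinear Roth theorem}. Invent. Math. 238 (2024), 865--903.

\bibitem[Rom83]{Rmn} F. Romani, \textit{Computations concerning primes and powers of two}. Calcolo 20 (1983), 319--336.

\bibitem[Rom34]{Rom} N. P. Romanoff, \textit{\"Uber einige S\"atze der additiven Zahlentheorie}. Math. Ann. 109 (1934), 668--678.

\bibitem[SV77]{SV} B. Saffari and R. C. Vaughan, \textit{On the fractional parts of $x/n$ and related sequences. II}. Ann. Inst. Fourier 27 (1977), no. 2, 1--30.

\end{thebibliography}
\end{document}
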